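\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hb}{H}
\DeclareMathOperator{\hsm}{h}
\DeclareMathOperator{\Gr}{Gr}

\title{The unirationality of nine Hurwitz schemes,\\ and the classification in genus at most $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Hurwitz scheme $\cH_{g,d}$ is unirational for $(g,d)=(14,7)$, $(15,7)$, $(16,7)$, $(13,8)$, $(15,8)$, $(10,9)$, $(11,9)$, $(10,10)$ and $(11,10)$. As a consequence, for $g\le 11$ it is unirational if and only if $g\le 9$ or $d\le 10$. The case $(15,8)$ answers a question of Schreyer and Tanturri. The proofs start from unirational families of nodal covers, which are then smoothed by liaison or on a surface.
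\end{abstract}

\section*{Introduction}

The Hurwitz scheme $\cH_{g,d}$ parametrizes the simply branched covers $C\to\PP^1$ of degree $d$ with $C$ smooth of genus $g$. It is irreducible, and it dominates $\cM_g$ if $2d\ge g+2$ and the $d$-gonal locus otherwise. A classical problem asks for which pairs $(g,d)$ it is unirational, that is, when a general cover can be written down in terms of free parameters.

The answer is positive for $d\le5$ by work of Petri, Segre, Arbarello and Cornalba \cite{Segre,AC}. Gei\ss\ \cite{Geiss,GeissThesis} settled the range $d=6$, $g\le28$, some further hexagonal cases, and the range $d=7$, $g\le12$. Together with results of Mukai and of Damadi and Schreyer \cite{DS}, this covers all $g\le9$. The pairs $(11,8)$, $(12,8)$, $(14,8)$ and $(12,9)$ are treated in \cite{CR,ST,Verra,Schreyer}, and Keneshlou and Tanturri \cite{KT} added $(10,8)$ and $(13,7)$. These results are surveyed in \cite[\S1]{ST}; to our knowledge they are all the known unirational cases with $d\ge7$.

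In this paper we prove the unirationality of $\cH_{g,d}$ for the nine pairs
\begin{gather*}
(14,7),\quad(15,7),\quad(16,7),\quad(13,8),\quad(15,8),\\
(10,9),\quad(11,9),\quad(10,10),\quad(11,10)
\end{gather*}
(Theorems \ref{thm1011}, \ref{thm147}, \ref{thm138}, \ref{thm158} and \ref{thm167}). Thus $\cH_{g,d}$ is unirational, without gaps, in the ranges
\[
d=7,\ g\le16;\qquad d=8,\ g\le15;\qquad d=9,\ g\le12;\qquad d=10,\ g\le11.
\]
In low genus this is optimal: \emph{for $g\le11$, the scheme $\cH_{g,d}$ is unirational if and only if $g\le9$ or $d\le10$} (Corollary \ref{classification}). Schreyer and Tanturri \cite[\S1]{ST} asked whether $14$ is the largest genus for which $\cH_{g,8}$ is unirational. The case $(15,8)$ shows that it is not. Both $(15,8)$ and $(11,10)$ lie in the region which they tentatively marked as not unirational.

In genus $10$ and $11$ we use nodal sections of K3 surfaces of genus $11$. Such sections were used by Farkas and Verra \cite{FV} and by Barros \cite{Barros} to parametrize pointed K3 surfaces; here they parametrize Lazarsfeld--Mukai bundles. The cases $(14,7)$ and $(13,8)$ come from singular quadrics in Verra's liaison construction \cite{Verra}, where we link forth and back as in \cite{KT2}. For the three remaining cases we attach a line at three points to a cover of genus $g-2$ and degree $d-1$. We place this nodal curve on complete intersection surfaces, and show that it moves on them in enough directions to fill $\cH_{g,d}$. For $(15,8)$ the surfaces are intersections of four quadrics in $\PP^6$, as in the work of Bruno and Verra on $\cM_{15}$ \cite{BV}.

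No new computer calculation is needed, although some of the results we quote rely on one. We do not determine the whole unirational range for $g\ge12$; for instance, our methods do not decide the pairs $(17,7)$, $(16,8)$, $(13,9)$ and $(12,10)$.

Section \ref{prelim} collects the tools. Section \ref{sec1011} deals with genus $10$ and $11$, Section \ref{secVerra} with $\cH_{14,7}$ and $\cH_{13,8}$, Section \ref{sec158} with $\cH_{15,8}$, and Section \ref{sec167} with $\cH_{15,7}$ and $\cH_{16,7}$.

\section{Preliminaries}
\label{prelim}

We work over $\mathbb C$. We identify a base point free pencil with the cover it defines, since the choice of a basis does not affect unirationality. We denote by $\cH_{g,d,n}$ the irreducible space of covers with $n$ ordered points on the source. A quadratic form and its polar bilinear form are denoted by the same letter.

\subsection{Rational families and plane models}

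A \emph{rational family} is a family with unirational base. It remains rational if we add the choice of a vector, or of a subspace, in a vector bundle on the base. It dominates an irreducible moduli space as soon as it contains all small deformations of one member.

We shall use Segre's theorem \cite{Segre,AC}: if $2n\ge g+d+2$, a general $d$-gonal cover of genus $g$ is the projection of a plane curve of degree $n$ from an ordinary $(n-d)$-fold point, all other singularities being nodes.

\begin{lemma}
\label{plane}
The spaces $\cH_{9,5,6}$ and $\cH_{8,5,9}$ are unirational.
\end{lemma}
\begin{proof}
In genus $9$, Segre's model is an octic with a triple point and nine nodes. In genus $8$, the residual series of the pencil gives a septic with seven nodes. On the blow-up of the singular points we have $C^2=19$ and $21$ respectively, so $\cO_C(C)$ is non-special. Hence the singular points can be taken general, and $|C|$ has dimension $11$ and $14$ respectively. We choose the singular and the marked points first, and then the curve in a linear system.
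\end{proof}

\subsection{Deformations of covers}
\label{covers}

Let $f\colon\Gamma\to\PP^1$ be a finite map from a reduced curve which is a local complete intersection. A small deformation of $f$ amounts to independent deformations of its germs at the finitely many points where $f$ is not \'etale. Hence the deformation space of $f$ is smooth, and nodes can be smoothed independently.

Given $(D,x_1,\dots,x_k)\in\cH_{g-k+1,d-1,k}$ with the $x_i$ in distinct fibres, glue a copy $\ell$ of the target $\PP^1$ to $D$ at the points $x_i$. This gives a nodal cover $D\cup\ell\to\PP^1$ of genus $g$ and degree $d$. Such covers form a smooth stratum of codimension $k$, with normal space $\bigoplus_i T_{x_i}D\otimes T_{x_i}\ell$.

\begin{lemma}
\label{criterion}
Let $P$ be a unirational variety dominating $\cH_{g-2,d-1,3}$. Suppose that the covers $D\cup\ell$ extend to a family of covers over a Zariski neighbourhood of $P\times\{0\}$ in $P\times\mathbb A^1$. Suppose also that, for general $(D,x_1,x_2,x_3)$, the normal directions given by the points of $P$ above it are dense in the projectivized normal space $\PP^2$. Then $\cH_{g,d}$ is unirational.
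\end{lemma}
\begin{proof}
Blow up the stratum in the moduli space of nodal covers. The closure of the image of $P\times\mathbb A^1$ in the blow-up is irreducible, contains the exceptional divisor, and is not contained in it. So the family is dominant.
\end{proof}

\subsection{Liaison and linear systems}
\label{systems}

If two curves $C,C'$ are linked by a complete intersection $Y$, then
\begin{equation}
\label{link}
\cI_{C'}/\cI_Y\cong\omega_C\otimes\omega_Y^{-1}.
\end{equation}
If $Y$ is cut out in $\PP^6$ by a $5$-dimensional space $\Lambda$ of quadrics, then $\omega_Y=\cO_Y(3)$ and
\begin{equation}
\label{link6}
\begin{gathered}
\Hb^0(\cI_{C'}(2))/\Lambda\cong\Hb^0(\omega_C(-1)),\qquad
\Hb^0(\cI_{C'}(3))/\Hb^0(\cI_Y(3))\cong\Hb^0(\omega_C),\\
\Hb^1(\cI_C(j))\cong\Hb^1(\cI_{C'}(3-j))^\vee.
\end{gathered}
\end{equation}

Next, let $\Gamma$ be a nodal curve on a projective Gorenstein surface $S$ with $\Hb^1(\cO_S)=0$. Following \cite{Hartshorne}, put $\cG=\mathcal{H}om(\cI_\Gamma,\cO_S)$; this is $\cO_S(\Gamma)$ wherever $S$ is smooth. The sequence
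\begin{equation}
\label{moving}
0\to\cO_S\to\cG\to\omega_\Gamma\otimes\omega_S^{-1}\to0
\end{equation}
is exact on global sections. A section $\sigma$ of $\cG$ close to $1$ is an injective map $\cI_\Gamma\to\cO_S$. Its image defines a flat deformation $\Gamma_\sigma$ of $\Gamma$, and $\cG/\sigma\cO_S\cong\omega_{\Gamma_\sigma}\otimes\omega_S^{-1}$.

\section{Unirationality of $\cH_{10,d}$ and $\cH_{11,d}$ for $d=9,10$}
\label{sec1011}

\subsection{Pointed covers of genus nine}

\begin{proposition}
\label{genus9}
The space $\cH_{9,8,4}$ is unirational. So is the irreducible divisor $\cH'\subset\cH_{9,8,4}$ on which $p_3$ and $p_4$ lie in the same fibre. Both dominate $\cM_{9,4}$.
\end{proposition}
\begin{proof}
A general curve of genus $9$ has infinitely many simply branched pencils of degree $8$, and each is determined by its curve of pairs of points in a fibre. This proves the last assertion.

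Let $G\subset\PP(U)=\PP^{13}$ be the Lagrangian Grassmannian of $\mathrm{Sp}_6$. The quadrics containing $G$ are $q_X(u)=\langle Xu,u\rangle$, where $X\in\mathfrak{sp}_6$ and $\langle\,,\rangle$ is the invariant symplectic form on $U$. By Mukai \cite{Mukai9}, the smooth curves $G\cap\PP^8$ are the canonical curves of genus $9$ without a $g^1_5$, and all isomorphisms between them are induced by $\mathrm{Sp}_6$.

The weights of $U$ are $\pm t_i$ and $\pm t_1\pm t_2\pm t_3$. So, for $X$ general in a Cartan subalgebra $\mathfrak t$, the form $q=q_X$ is a sum of seven hyperbolic planes, spanned by opposite weight vectors. Let $W\subset U$ be a general $q$-isotropic subspace of dimension $5$. By Kleiman's transversality theorem on the quadric $\{q=0\}$, the curve $C=G\cap\PP(W^\perp)$ is smooth and misses $\PP(W)$. The form $q|_{W^\perp}$ has rank $4$, and the two families of maximal isotropic subspaces cut base point free pencils in $|A|$ and $|K_C-A|$. The element $-1$ of the Weyl group preserves $G$ and the quadric, and it exchanges the two families because $7$ is odd. Hence both pencils have degree $8$.

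Modulo the torus, $([X],W)$ depends on $2+30-3=29$ parameters, and it is determined up to finitely many choices by $C$ and the two pencils. Curves without a $g^1_5$, together with a $g^2_8$, depend on at most $24$ parameters, so incomplete pencils account for at most $24+4$. Therefore the pencils are complete, and $(C,A)$ is general in the $29$-dimensional space of curves of genus $9$ with a $g^1_8$.

Now add $p_1,\dots,p_4\in C$, either general or general subject to $p_3,p_4$ lying in a fibre of $A$. In the second case $q(p_3,p_4)=0$. The two pencils map $C$ birationally into $\PP^1\times\PP^1\subset\PP(W^\perp/W)$, and in both cases the four images are linearly independent. So $q$ is non-degenerate on $N=\langle p_1,\dots,p_4\rangle$, that is, $\Delta:=\det(q(p_i,p_j))\ne0$.

We may therefore choose $(X,p_1,\dots,p_4)$ first, and then $W$ as a maximal isotropic subspace of $N^\perp$. In the first case $(X,p_1,\dots,p_4)$ is general in $\mathfrak t\times G^4$. In the second it is general in the divisor $Z=\{q(p_3,p_4)=0\}$, which is irreducible because the hyperplane sections of $G$ are. Over a field in which $\Delta$ is a square, the isotropic form $q|_N$ is split, hence so is $q|_{N^\perp}$ by Witt cancellation. Both families of maximal isotropic subspaces of $N^\perp$ are then rational over that field. It remains to dominate $Z$ and $\mathfrak t\times G^4$ by rational varieties on which $\Delta$ is a square.

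On $Z$ we have
\[
\Delta=\bigl(q(p_1,p_3)q(p_2,p_4)-q(p_1,p_4)q(p_2,p_3)\bigr)^2 .
\]
Choose $X,p_1,p_2,p_3$ and a general line $\lambda\subset G$; these data form a rational variety. The unique point $p_4\in\lambda$ with $q(p_3,p_4)=0$ gives a dominant map to $Z$. If instead $p_4$ moves on $\lambda$, the equation $y^2=\Delta(p_4)$ defines a conic, which has a smooth rational point by the formula above. The component through that point is rational, and this gives the required cover of $\mathfrak t\times G^4$.
\end{proof}

\subsection{Bundles on K3 surfaces of genus eleven}

Let $(S,H)$ be a general polarized K3 surface of genus $11$; in particular all curves in $|H|$ are integral. By Mukai \cite{Mukai11}, the map $(S,\Gamma)\mapsto\Gamma$, where $\Gamma\in|H|$, is birational onto $\cM_{11}$. At any nodal $\Gamma$ the kernel of its differential is $\Hb^1(T_S(-H))$. This space does not depend on $\Gamma$, so it vanishes. By Zariski's main theorem, the nodal sections of general K3 surfaces form an open subset $\mathcal U\subset\overline{\cM}_{11}$, over which $\Gamma$ determines $S$.

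By Ciliberto and Knutsen \cite[Theorem 0.1]{CK}, $|H|$ contains a $2$-nodal curve whose normalization has a $g^1_5$. Hence $\mathcal U$ contains the general $2$-nodal curve, and also the general $2$-nodal curve with pentagonal normalization.

Let $\Gamma\in\mathcal U$, and let $\cA$ be a globally generated torsion free sheaf on $\Gamma$ of rank one and degree $d$, with $\hsm^0(\cA)=2$. Put $V=\Hb^0(\cA)^\vee$. The Lazarsfeld--Mukai bundle $E$ is the dual of the kernel of $V^\vee\otimes\cO_S\to\cA$. It is simple, has no higher cohomology, and fits into
\[
0\to V\otimes\cO_S\to E\to\mathcal{H}om(\cA,\omega_\Gamma)\to0 ,
\]
see \cite{Lazarsfeld}. Conversely, $\Gamma$ is the degeneracy curve of $V\otimes\cO_S\to E$, and $\cA$ is the cokernel of the dual map. Thus $(\Gamma,\cA)$ and $(S,E,V)$ have the same small deformations. The sheaf $\cA$ fails to be locally free at a node exactly when $V$ vanishes there. In that case $V\otimes\cO_S\to E$ has local matrix $\mathrm{diag}(u,v)$, where $u,v$ are local coordinates.

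Let $\cN_d$ be the component of the moduli space of pairs $(S,E)$ which is dominated by $\cH_{11,d}$. Let $\cN_{d,n}$ parametrize in addition $n$ points of $S$.

\begin{lemma}
\label{bundles}
The spaces $\cN_{10}$, $\cN_{9,1}$ and $\cN_{7,4}$ are dominated by rational families of bundles.
\end{lemma}
\begin{proof}
Start from a curve $C$ of genus $9$ with a pencil $A$ and four points. Glue $p_1,p_2$ to a node $x$ and $p_3,p_4$ to a node $y$, and let $\nu\colon C\to\Gamma$ be the normalization. In each of the cases below, $\Gamma\in\mathcal U$.

Suppose first that $\cA=\nu_*A$. The tangent space of $\Gr(2,\Hb^0(E))$ at $V$ is $\Hb^0(A)\otimes\Hb^0(K_C-A)$. A tangent vector $\tau$ changes the matrix $\mathrm{diag}(u,v)$ at $x$ by $(\tau(p_i,p_j))_{i,j=1,2}$, and similarly at $y$. Moving the point $x$ changes the two diagonal entries freely.

\emph{The case $d=10$.} We take $\cA=\nu_*A$ over $\cH_{9,8,4}$. We claim that the four off-diagonal entries
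\[
\tau(p_1,p_2),\quad\tau(p_2,p_1),\quad\tau(p_3,p_4),\quad\tau(p_4,p_3)
\]
are independent. Let $a,b\colon C\to\PP^1$ be given by $A$ and $K_C-A$. Consider the lines of $\PP^3$ joining the points $(a(p),b(p'))$ and $(a(p'),b(p))$ of the quadric $\PP^1\times\PP^1$. If the claim failed, any two of these lines would meet. They are not coplanar, so they would have a common point, and the second point on each line would be a function of the first. Then $b$ would factor through $a$, which is false.

By the implicit function theorem, every small deformation of $(S,E)$ has a pencil of sections near $V$ vanishing at two points near $x$ and $y$. So it belongs to our family.

\emph{The case $d=7$.} We take $\cA=\nu_*A$ over $\cH_{9,5,6}$, and mark $x,y$ and the two remaining points $z_1,z_2$. Here $\hsm^0(K_C-A)=5$. The eight matrix entries at $x$ and $y$ are independent, with common kernel $\Hb^0(A)\otimes\theta$, where $\theta$ vanishes at $p_1,\dots,p_4$. On this kernel the derivative of the determinant is the product $s\otimes\theta\mapsto s\theta$, whose values at $z_1,z_2$ are independent. So every small deformation of $(S,E,x,y,z_1,z_2)$ belongs to our family.

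\emph{The case $d=9$.} We work over $\cH'$ and mark $x$. The pencil $A$ descends across $y$, and we let $\cA$ be the direct image on $\Gamma$ of the descended line bundle. Now $\Hb^0(E)/V=\Hb^0(K_C+p_3+p_4-A)$ has dimension $3$. So $\Hb^0(E)\to E_x$ is onto, and the four entries at $x$ are independent, with common kernel $\Hb^0(A)\otimes\theta$, where $\theta$ vanishes at $p_1,p_2$. We have $\theta(y)\ne0$, because $\hsm^0(K_C-A-p_1-p_2)=0$. Hence this kernel smooths $y$ to first order. The conditions that $V$ vanish at $x$ and that the node $y$ persist are therefore independent, and every small deformation of $(S,E,x)$ belongs to our family.

In all three cases the same computation shows that both nodes can be smoothed by moving $V$, so the bundles lie in the component $\cN_d$. The families are rational by Lemma \ref{plane} and Proposition \ref{genus9}.
\end{proof}

\begin{theorem}
\label{thm1011}
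The spaces $\cH_{11,10}$, $\cH_{11,9}$, $\cH_{10,9}$, $\cH_{10,10}$ and $\cH_{11,7,4}$ are unirational.
\end{theorem}
\begin{proof}
For $\cH_{11,10}$ and $\cH_{11,9}$, add a general $V\in\Gr(2,\Hb^0(E))$ to the families of Lemma \ref{bundles}.

For $\cH_{11,7,4}$, start from $(S,E,x_1,\dots,x_4)\in\cN_{7,4}$. Choose a section $s_1$ of $E$, then a section $s_2$ subject to the linear conditions $(s_1\wedge s_2)(x_i)=0$, and put $V=\langle s_1,s_2\rangle$. For a general pointed cover $(C,A,x_1,\dots,x_4)$ these conditions are independent, since the $x_i$ impose independent conditions on $\Hb^0(K_C-A)$. So the family is dominant.

For $\cH_{10,9}$, we use the family constructed for $d=9$. Consider the pairs of sections $(s_1,s_2)$ with
\[
s_1(x)=0,\qquad\operatorname{rank}ds_1(x)=1,\qquad s_2(x)\in\operatorname{im}ds_1(x).
\]
The section $s_1$ moves on the conic $\det ds_1(x)=0$ in $\PP(\Hb^0(E\otimes\cI_x))=\PP^2$. The first column of $\mathrm{diag}(u,v)$ is a smooth point of this conic, defined over the base of the family. We let $s_1$ move on the component through this point, and $s_2$ in its linear space. This is a rational family which contains the original pencils $V$.

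For its general member, the curve $s_1\wedge s_2=0$ is singular at $x$, the node $y$ is smoothed, and $s_2(x)\neq0$. We thus obtain a $1$-nodal curve of genus $11$ with a map of degree $9$ to $\PP^1$. Conversely, any small deformation of this map which keeps the node yields $(S,E,x,s_1,s_2)$ as above, and so lies in the family. The normalizations therefore dominate $\cH_{10,9}$.

For $\cH_{10,10}$ we follow the argument of Barros \cite{Barros}. By Mukai's theorem $\cM_{9,9}$ is unirational \cite[\S1]{ST}. Glue four of the nine points to nodes $x,y$ as before, and call the others $z_1,\dots,z_5$. The sections of $H$ vanishing at $x,y$ restrict onto $\Hb^0(K_C)$, on which the nine points impose independent conditions. Hence the double points at $x,y$ and the points $z_i$ impose $11$ independent conditions on $|H|=\PP^{11}$. So all small deformations of $(S,x,y,z_1,\dots,z_5)$ occur in our family.

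Now choose a general curve in $|H|$ which is singular at $x$ and passes through $y,z_1,\dots,z_5$. Its normalization has genus $10$, and the preimage of the seven points is a divisor $P$ of degree $8$. Since $\mathcal U$ is open, all small deformations of this curve and divisor occur. The pencils $|K-P|$ dominate $\cH_{10,10}$.
\end{proof}

\begin{corollary}
\label{classification}
For $g\le11$, the scheme $\cH_{g,d}$ is unirational if and only if $g\le9$ or $d\le10$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{thm1011} and the results recalled in the Introduction. For $d>g$, the scheme $\cH_{g,d}$ dominates the universal Picard variety, whose Kodaira dimension is $0$ for $g=10$ and $19$ for $g=11$ \cite{BFV,CKV}.

There remains $\cH_{11,11}$. The series $|K_C-A|$ consists of a general divisor of degree $9$. So $\cH_{11,11}$ dominates $\cF_{11,9}/\mathfrak S_9$, where $\cF_{11,9}$ is the moduli space of $9$-pointed K3 surfaces of genus $11$. By Ma \cite{Ma}, a smooth projective model of $\cF_{11,9}$ has a non-zero canonical form. Locally over $\cF_{11}$, this form is the product of a form from the base with the nine relative $2$-forms, so it is $\mathfrak S_9$-invariant. It descends to a smooth projective model of the quotient, which is therefore not unirational.
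\end{proof}

\section{Unirationality of $\cH_{14,7}$ and $\cH_{13,8}$}
\label{secVerra}

\subsection{Verra's liaison construction}

Let $B\subset\PP^6$ be a general curve of genus $8$ and degree $14$. It is projectively normal, and its ideal is generated by seven quadrics \cite{Verra,CEFS}; see also \cite[\S2]{CFVV}. Let $X$ be the blow-up of $\PP^6$ along $B$, with hyperplane class $H$ and exceptional divisor $E$. The class $\xi=2H-E$ defines a morphism $\varphi\colon X\to\PP^6$, and
\[
\xi^6=8,\qquad\xi^5H=18,\qquad\xi^5E=28 .
\]

A $5$-dimensional space $\Lambda\subset\Hb^0(\cI_B(2))$ corresponds to a line $m$ in the target. Call $\Lambda$ \emph{good} if $\Gamma=\varphi^{-1}(m)$ is reduced, finite over $m$, and has no component in $E$. Then $\Gamma$ meets each fibre of $E\to B$ in a finite linear space, so it embeds in $\PP^6$. It is the curve of degree $18$ and genus $14$ linked to $B$ by $\Lambda$. By \eqref{link6}, $\Gamma$ is arithmetically Cohen--Macaulay, $\Hb^0(\cI_\Gamma(2))=\Lambda$, and the cover $\Gamma\to m$ of degree $8$ is given by the complete pencil $|\omega_\Gamma(-1)|$.

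\begin{lemma}
\label{open}
If $\Lambda$ is good, every small deformation of the cover $\Gamma\to m$ arises from a small deformation of $(B,\Lambda)$.
\end{lemma}
\begin{proof}
The pencil stays complete, so its residual series has constant dimension and the embedding in $\PP^6$ deforms. Since $\Hb^1(\cI_\Gamma(2))=0$, the five quadrics deform too, and hence so does the linked curve.
\end{proof}

\subsection{Two unirational parametrizations}

\begin{theorem}
\label{thm147}
The space $\cH_{14,7}$ is unirational.
\end{theorem}
\begin{proof}
By Lemma \ref{plane}, there is a dominant rational family of triples $(B,A_5,A_9)$, where $B$ has genus $8$, $A_5$ is a $g^1_5$, and $A_9$ is a line bundle of degree $9$. Since $A_9$ is general, $A_5+A_9$ embeds $B$ as a general curve of degree $14$ in $\PP^6$. The two pencils define a quadric $q\supset B$ of rank $4$, whose vertex is a plane disjoint from $B$.

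Let $\Lambda\ni q$ be general. By Bertini's theorem, $\Gamma$ is smooth and misses the vertex, and $\Lambda$ is good. A general $\PP^4$ in either ruling of $q$ meets $B\cup\Gamma$ in $16$ points. So the rulings cut base point free pencils on $\Gamma$, say in $|A|$ and $|H-A|$, of degrees $16-9=7$ and $16-5=11$. Both are complete. Otherwise $\Lambda$ would contain the three minors of a $2\times3$ matrix of linear forms, and these have linear syzygies.

We show that $(\Gamma,A)$ is general. Since the ideal of $B$ is generated by quadrics, \eqref{link6} shows that the Petri map
\[
\Hb^0(H)\otimes\Hb^0(K_\Gamma-H)\to\Hb^0(K_\Gamma)
\]
is surjective, hence bijective. So the pencil $K_\Gamma-H$ extends to every small deformation of $(\Gamma,A)$, and Lemma \ref{open} applies. This pencil is complete and base point free, so $\hsm^0(K_\Gamma-H-A)=0$ and $\hsm^0(H+A)=12$. The space $\Hb^0(H-A)$ is the kernel of $\Hb^0(A)\otimes\Hb^0(H)\to\Hb^0(H+A)$, so it remains $2$-dimensional under deformation. Therefore the quadric of rank $4$ persists, and it cuts pencils of degrees $5$ and $9$ on the linked curve. The deformation thus lies in our family.
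\end{proof}

\begin{theorem}
\label{thm138}
The space $\cH_{13,8}$ is unirational.
\end{theorem}
\begin{proof}
Let $\ell$ be a general line meeting $B$ once. Its image $m=\varphi(\ell)$ is a line, which corresponds to $\Lambda=\Hb^0(\cI_{B\cup\ell}(2))$.

We first check that $\Lambda$ is good. A prime divisor of class $aH-bE$ contracted by $\varphi$ would satisfy $18a=28b$, so $a\ge14$. It would also lie in the ramification divisor, whose class is $7H-3E$. This is impossible, so the positive-dimensional fibres of $\varphi$ lie over a set whose preimage has codimension at least $2$. The curves $\ell$ cover $X$, so a general one is free and avoids this preimage. Moreover $m$ passes through a general point of $\PP^6$. Hence $\Gamma\to m$ is finite, flat and generically \'etale, and $\Lambda$ is good.

Write $\Gamma=D\cup\ell$. We claim that $D$ is smooth and meets $\ell$ in nodes. Near a point of $\ell$, the cover is given in $\mathbb C\times\mathbb C^n$ by $n$ equations vanishing on $\ell=\mathbb C\times\{0\}$. Add to them small general linear forms in the last $n$ variables. The new curve is smooth off $\ell$. Along $\ell$ its Jacobian determinant has simple zeros, and these are nodes. Smoothing also the singularities away from $\ell$, we obtain by \S\ref{covers} a deformation of the cover which keeps the section $\ell$ and has the claimed form. By Lemma \ref{open} it comes from a deformation of $(B,\ell)$. Since $(B,\ell)$ is general, the claim follows.

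As $\omega_\Gamma=H+\xi$ has degree $2$ on $\ell$, there are four nodes $x_1,\dots,x_4$. We may assume $x_1\notin B$. The cubics through $B$ cut the complete series on $\ell$ with base point $B\cap\ell$. So $\Hb^1(\cI_{B\cup\ell}(3))=0$, and $D$ is connected by \eqref{link6}. Thus $D$ is a cover of genus $11$ and degree $7$. By Lemma \ref{open}, a general point of $\cH_{11,7,4}$ arises in this way.

Theorem \ref{thm1011} now gives a rational family of triples $(B,x_1,q)$, where $q$ is the unique quadric of $\Lambda$ which is singular at $x_1$. Add the choice of a $5$-dimensional space $\Lambda'$ with
\[
q\in\Lambda'\subset\Hb^0(\cI_{B\cup\{x_1\}}(2)).
\]
We claim that the resulting family contains every small deformation $\Gamma'$ of the cover which keeps the node $x_1$. By Lemma \ref{open}, $\Gamma'$ is linked to a curve $B'$, and some quadric $q'\supset B'\cup\Gamma'$ is singular at the node $x_1'$. Join $x_1'$ to $B'$ by a line $\ell'$ close to $\ell$. Then $\ell'\subset q'$. So the quadrics through $B'\cup\ell'$ link $B'$ to a curve $D'\cup\ell'$ which is singular at $x_1'$. Hence $(B',x_1',q')$ is one of our triples, and the claim follows.

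The general such $\Gamma'$ has exactly one node, and the normalizations dominate $\cH_{13,8}$.
\end{proof}

\section{Unirationality of $\cH_{15,8}$}
\label{sec158}

\subsection{Pointed covers of genus thirteen}

Let $(D,A)\in\cH_{13,7}$ be general, embedded in $\PP^6$ by $K_D-A$. We use the following results of Keneshlou and Tanturri \cite[\S3]{KT}. Five general quadrics through $D$ cut out a nodal curve $D\cup C$. Here $C$ is a general smooth curve of genus $10$, embedded with degree $15$ by $K_C-P$, where $P$ is a general effective divisor of degree $3$. Moreover $\cM_{10,5}$ is unirational.

By \eqref{link} and \eqref{link6}, $C$ is cut out scheme-theoretically by seven quadrics, while $D$ lies on six quadrics, whose common zero set is $D\cup P$. In particular $D$ has no trisecant lines. For general $y\in D$ there is a unique quadric $Q_y\supset D$ which is singular at $y$.

The quadrics $Q_y$ do not lie in a pencil. Indeed, $Q_y\neq Q_{y'}$ for general $y,y'$, because $D$ spans $\PP^6$. Both bilinear forms vanish on the pair $(y,y')$. So all members of such a pencil would vanish on $D\times D$, which is absurd.

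\begin{proposition}
\label{genus13}
The space $\cH_{13,7,4}$ is unirational.
\end{proposition}
\begin{proof}
Let $y_1,y_2,z_1,z_2\in D$ be general. Let $\Lambda\subset\Hb^0(\cI_D(2))$ be a general hyperplane containing $q_1=Q_{y_1}$ and $q_2=Q_{y_2}$. Since the curve $\{Q_y\}$ has degree at least $2$, $\Lambda$ is a general hyperplane, and it links $D$ to a curve $C$ as above. The points $y_i$ are singular on $D\cup C$, so they lie on $C$. By \eqref{link6}, $\Lambda=\Hb^0(\cI_{C\cup\{z_1,z_2\}}(2))$.

We reverse this. Choose $(C,P,y_1,y_2)$ by means of $\cM_{10,5}$. Choose $q_i$ in the pencil of quadrics through $C$ which are singular at $y_i$. Choose $z_1,z_2\in q_1\cap q_2$, and link $C$ by the quadrics through $C\cup\{z_1,z_2\}$. Near the data above, the two constructions are mutually inverse.

It remains to see that $q_1\cap q_2$ is rational over the field of the previous choices. A component of degree $e$ would give a subcurve of $D\cup C$ of degree $8e$. Since $D$ and $C$ have degrees $17$ and $15$, the intersection $q_1\cap q_2$ is integral. As $q_2$ is smooth at $y_1$, the projection from $y_1$ maps it birationally onto the base of the cone $q_1$. This is a quadric with a smooth rational point, namely the image of $y_2$.
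\end{proof}

\subsection{A nodal intersection of four quadrics}

Let $x_1,x_2,x_3,p\in D$ be general. Put $T=x_1+x_2+x_3$ and $N=K_D-A-p$. As $D$ has no trisecants, $N$ embeds $D$ in $\PP^5$. By Riemann--Roch, $\Hb^0(N+T)=\Hb^0(N)\oplus\langle z\rangle$, where $z$ has a pole at each $x_i$. So $N+T$ maps $D$ to a curve $\overline D\subset\PP^6$ whose only singularity is a triple point $o$, the image of $T$.

The map $\mathrm{Sym}^2\Hb^0(N)\to\Hb^0(2N)$, between spaces of dimensions $21$ and $20$, has kernel $\langle Q_p\rangle$, so it is surjective. Let $u_1,u_2,u_3$ be a basis of $\Hb^0(N-T)$. Then $zu_i=v_i$ on $D$ for some $v_i\in\mathrm{Sym}^2\Hb^0(N)$. Thus $\overline D$ lies on the scheme
\[
\overline S=\{Q_p=zu_1-v_1=zu_2-v_2=zu_3-v_3=0\}.
\]

\begin{lemma}
\label{fourquadrics}
The scheme $\overline S$ is a surface, and $o$ is an ordinary double point of it.
\end{lemma}
\begin{proof}
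The last three equations define a smooth threefold at $o$. Its tangent space is spanned by the tangent vectors $e_1,e_2,e_3$ of the branches of $\overline D$. We may take for $e_i$ the image of a vector in $\Hb^0(K_D-A)^\vee$ which represents $x_i$ and does not depend on $p$. In the dual coordinates $w_i$, the leading term of $Q_p$ is
\begin{equation}
\label{cone}
\alpha_1w_2w_3+\alpha_2w_1w_3+\alpha_3w_1w_2,\qquad\alpha_i=2Q_p(e_j,e_k),
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. The $\alpha_i$ are non-zero, so $o$ is an ordinary double point.

To compute the dimension, map $D$ to $\PP^7$ by $K_D-A+T$. The image again has a triple point. Our four quadrics become cones with vertex $p$ containing this curve. Let $p$ tend to $x_3$. Their span tends to a $4$-dimensional space of cones with vertex the triple point, that is, to a subspace $\Lambda_0\subset\Hb^0(\PP^6,\cI_D(2))$. The cones contain the lines joining $p$ to the points of the branch $x_1$. Hence the quadrics of $\Lambda_0$ contain the chord $\overline{x_1x_3}$.

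For general $y\in D$ we have $Q_y(x_1,x_3)\ne0$, so $Q_y\notin\Lambda_0$. Therefore $\Lambda_0$ cuts out a smooth surface near $y$. A component of its base locus of dimension at least $3$ would meet the two remaining quadrics through $D$ in positive dimension, and so would contain $D$. This is a contradiction. Hence $\Lambda_0$ is spanned by a regular sequence, and the same holds for general $p$.
\end{proof}

\begin{theorem}
\label{thm158}
The space $\cH_{15,8}$ is unirational. In particular, so is the Brill--Noether divisor of $8$-gonal curves in $\cM_{15}$.
\end{theorem}
\begin{proof}
Let $S$ be the blow-up of $\overline S$ at $o$, with exceptional conic $\ell$. It is Gorenstein, with $\omega_S=\cO_S(1)$ and $\Hb^1(\cO_S)=0$. It contains the nodal curve $\Gamma=D\cup\ell$ of genus $15$, with $D\cap\ell=T$.

The line bundle $\omega_\Gamma(-1)$ is $A+p$ on $D$ and has degree $1$ on $\ell$. By Riemann--Roch it has two sections. They restrict onto $\Hb^0(A+p)=\Hb^0(A)$, and hence also onto $\Hb^0(\cO_{\PP^1}(1))$ on $\ell$. So $p$ is the only base point, and the moving part is the cover of degree $8$ which \S\ref{covers} attaches to $(D,A,T)$.

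By \eqref{moving}, the cokernel of $\Hb^0(\cG)\otimes\cO_S\to\cG$ has length one and is supported at $p$. So on every nearby curve $\Gamma_\sigma$ the pencil $\Hb^0(\cG)/\sigma$, of degree $9$, has exactly one base point. Taking $\sigma=1+c\tau$, with $\tau\in\Hb^0(\cG)$ and $c\in\mathbb A^1$, we get a family of covers of degree $8$. By Proposition \ref{genus13} and Lemma \ref{criterion}, it suffices to show that its normal directions are dense as $p$ and $\tau$ vary.

The normal vector of $\tau$ is the triple $(n_1,n_2,n_3)$ of its values in $\cO_\Gamma(\Gamma)|_{x_i}=T_{x_i}D\otimes T_{x_i}\ell$. For fixed $p$ these triples form a plane. Let $\eta$ be a generator of $\omega_S$ near $\ell$. It identifies $\cO_\Gamma(\Gamma)$ with $\omega_\Gamma$ there, and the residue theorem on $\ell$ shows that the plane is $\sum\eta(n_i)=0$.

Identify $\ell$ with $\PP^1$ by means of its three marked points, and fix tangent vectors $r_i$ at them. In the coordinates $w_i/\alpha_i$ the cone \eqref{cone} does not depend on $p$, and along $\ell$ the form $\eta$ depends, up to a scalar, only on this cone. So, up to a common factor, $\eta(\alpha_ie_i,r_i)=c_i$ with non-zero constants $c_i$ independent of $p$. In the basis $e_i\otimes r_i$ the plane is therefore
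\[
\frac{c_1n_1}{\alpha_1}+\frac{c_2n_2}{\alpha_2}+\frac{c_3n_3}{\alpha_3}=0 .
\]
For general $p,p'$ the function $Q_p(x,x')/Q_{p'}(x,x')$ on $D\times D$ is symmetric and non-constant. Hence, for general $T$, the ratio $\alpha_2/\alpha_3$ varies with $p$. So the plane moves, and the normal directions are dense.
\end{proof}

\section{Unirationality of $\cH_{15,7}$ and $\cH_{16,7}$}
\label{sec167}

We apply Lemma \ref{criterion} to hexagonal curves of genus $h=13,14$. For a scheme $Z$ over $\PP^1$, we write $Z_t$ for its fibre over $t$.

\subsection{Models in $\PP^1\times\PP^3$ and $\PP^1\times\PP^4$}

Let $\mathbb F$ be the blow-up of $\PP^2$ at a point. Let $M$ be the class of a line, and $A$ that of a fibre of $\mathbb F\to\PP^1$. For $h\ge9$, let $\mathcal V_h$ be the Severi variety of irreducible nodal curves of geometric genus $h$ in $|6M+(h-8)A|$. It is irreducible by Tyomkin \cite{Tyomkin}.

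Let $D$ be the normalization of a general member of $\mathcal V_h$. Let $\ell$ be a general line, and let $T=\{x_1,x_2,x_3\}\subset D\cap\ell$. By the uniform position theorem, these data form an irreducible variety $\mathcal T_h$. Let $\Gamma$ be the curve obtained by gluing $D$ and $\ell$ along $T$. It has genus $h+2$, and $A$ makes it a cover of degree $7$. Put
\[
L=K_D-M,\qquad\cL=\omega_\Gamma-M .
\]
Then $\deg L=h$, and $\cL$ is $L+T$ on $D$ and trivial on $\ell$.

We shall argue by induction on $h$. Glue a general fibre $\Phi$ of $\mathbb F$ to $D$ at two points of $D\cap\Phi$. Since $-K_{\mathbb F}$ is ample, the resulting curve smooths to a member of $\mathcal V_{h+1}$, and $\ell$ and $T$ follow. Take a smoothing with regular total space and twist by $-\Phi$. Then the limits of $L$ and $\cL$ restrict to $L$ on $D$ and $\cL$ on $\Gamma$, and have degree $1$ on $\Phi$. In particular, $\hsm^0(L)$ and $\hsm^0(L-A)$ do not increase with $h$.

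For $h=9$, the curve is a plane septic with six general nodes, and $L$ embeds it in a cubic surface. In this case $\hsm^0(L)=4$ and $\hsm^0(L-A)=0$. With Riemann--Roch we get, for all $h\ge9$,
\begin{equation}
\label{sections}
\hsm^0(L)=4,\qquad\hsm^0(\cL)=5,\qquad\hsm^0(L-A)=\hsm^0(\cL-A)=0 .
\end{equation}

Let $R\to\mathbb F$ be the blow-up of the nodes, of which at most three lie in any fibre. The bundle $L$ extends to $K_R+D-M$ with the same sections, and
\begin{equation}
\label{class}
D\sim2L-(h-10)A\quad\text{on }R .
\end{equation}
The direct image of $\cO_R(L)$ on $\PP^1$ has rank $4$, so it is trivial by \eqref{sections}. Hence $R\to\PP^1\times\PP^3$ embeds $D$, and maps each fibre onto a reduced arithmetically Cohen--Macaulay cubic $\overline R_t$. This is a twisted cubic for all but finitely many $t$.

By \eqref{class}, $D_t$ is cut out on $\overline R_t$ by a quadric. So the ideal of $D_t$ is generated by four quadrics, whose only linear syzygies are the two Hilbert--Burch syzygies of $\overline R_t$. The direct image $\mathcal K$ of $\cI_D(0,2)$ on $\PP^1$ has rank $4$ and degree $5-h$.

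Similarly, $A$ and $\cL$ embed $\Gamma$ in $\PP^1\times\PP^4$. We write $X_1,\dots,X_4$ for coordinates on $\PP^3$ and $z$ for the fifth coordinate, so that $\ell=\PP^1\times\{o\}$ with $o=\{X_1=\dots=X_4=0\}$. Since $M+A$ is very ample on $\mathbb F$, Riemann--Roch and \eqref{sections} give:
\begin{itemize}
\item[$(*)$] For every $t$, each subscheme of length $6$ of $\Gamma_t$ spans $\PP^4$. For general $t$, any five of the seven points of $\Gamma_t$ span $\PP^4$.
\end{itemize}

By a \emph{chord} we now mean a line joining two points of some $D_t$. The degeneration above specializes the embedded curves $D$ and $\Gamma$ for $h+1$ to the union of those for $h$ with a general chord. Since $D_t$ spans the fibre in both embeddings, no non-zero form of bidegree $(a,2)$ contains all chords.

\begin{lemma}
\label{forms}
Let $h=13$ or $14$.
\begin{enumerate}
\item[\rm(i)] $\Hb^0(\cI_D(1,2))=0$ on $\PP^1\times\PP^3$, and $\Hb^0(\cI_\Gamma(0,2))=0$ on $\PP^1\times\PP^4$.
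\item[\rm(ii)] Three general forms in $\Hb^0(\cI_D(2,2))$ have no linear syzygy on any fibre $\PP^3$.
\item[\rm(iii)] The space $\Hb^0(\cI_\Gamma(1,2))$ has dimension $18-h$. In suitable coordinates, a general $4$-dimensional subspace $\Lambda$ has a basis
\[
q_i=(t-t_i)X_iz+v_i(t,X),\qquad i=1,\dots,4,
\]
where $t_1,\dots,t_4$ are distinct and $x_i$ lies over $t_i$ for $i\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $h=9$ the curve $D$ lies on no quadric of $\PP^3$. So $\mathcal K=\cO(-1)^4$ and $\hsm^0(\cI_D(1,2))=4$. A form of bidegree $(a,2)$ through $\Gamma$ is of the shape $uz+v$, with $u$ vanishing on $T$. The points of $T$ span a plane, so $\hsm^0(\cI_\Gamma(0,2))\le1$. Each chord lowers both dimensions as long as they are positive.

(ii) Let $h=13$. By (i), $\mathcal K=\cO(-2)^4$. So $U=\Hb^0(\cI_D(2,2))$ is identified with the space of quadrics through $D_t$, for every $t$. A hyperplane $F\subset U$ has a linear syzygy over $t$ in only two cases: either $F$ is the net of $\overline R_t$, or $\overline R_t$ is reducible and $F$ contains one of finitely many pencils with a fixed plane. So the bad hyperplanes form, in $\PP(U^\vee)=\PP^3$, finitely many lines together with the image of a map $\rho\colon\PP^1\to\PP^3$. By \eqref{class}, the forms of $U$ cut on $R$ the curve $D$ and five fibres. Hence $\rho^*\cO(1)$ has degree $5$. In particular (ii) holds for $h=13$.

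To pass to $h=14$, we show that the hyperplane of forms containing a general chord is not bad. By Segre's theorem $D$ is a general hexagonal cover, so the curve of pairs $(w,w')$ in a fibre is smooth and irreducible. Let $\gamma$ be the map from it to $\PP(U^\vee)$ given by $f\mapsto f(w,w')$. These functions are sections of a line bundle of degree $2\cdot5\cdot13+2\cdot30=190$. Since $D_t$ is cut out by quadrics, their common zeros are the $36$ ramification points $w=w'$. Each counts twice, because $2f(w,w')=-f(w-w')$. So $\gamma^*\cO(1)$ has degree $118$.

The image of $\gamma$ spans $\PP^3$, since no form contains all chords. Hence it is not a line. As $5$ and $118$ are coprime, it is not the image of $\rho$ either. So a general chord gives a hyperplane which is not bad.

For $h=14$, part (i) gives $\mathcal K=\cO(-2)^3\oplus\cO(-3)$. Thus $\Hb^0(\cI_D(2,2))$ has dimension $3$ and specializes to such a hyperplane. The condition in (ii) is open, so it holds.

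(iii) Take $x_1,x_2,x_3$ as coordinate points of $\PP^3$. The forms $u$ of bidegree $(1,1)$ vanishing on $T$ have the basis
\[
(t-t_1)X_1,\quad(t-t_2)X_2,\quad(t-t_3)X_3,\quad X_4,\quad tX_4 .
\]
For each of them, $uz$ is a regular section of $\cO_D(1,2)$. By (i), the $20$ forms of bidegree $(1,2)$ on $\PP^1\times\PP^3$ inject into $\Hb^0(\cO_D(1,2))$, which has dimension $h+7$. So $uz+v\mapsto u$ identifies $\Hb^0(\cI_\Gamma(1,2))$ with the whole space of forms $u$ if $h=13$, and with a subspace of codimension at most $1$ if $h=14$.

Suppose that a hyperplane in the space of forms $u$ contains none of the three forms $(t-t_i)X_4$, $i\le 3$. Then it has a basis consisting of $(t-t_i)(X_i+c_iX_4)$, $i\le3$, and $(t-t_4)X_4$, with $t_4\ne t_i$. This is the required normal form. For $h=13$ the condition holds for a general hyperplane. It also holds for the hyperplane of forms containing a general chord, and this gives the case $h=14$ by specialization.
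\end{proof}

\begin{proposition}
\label{hexagonal}
For $h=13,14$, the variety $\mathcal T_h$ is unirational and dominates $\cH_{h,6,3}$.
\end{proposition}
\begin{proof}
By Segre's theorem $\mathcal V_h$ dominates $\cH_{h,6}$. Modulo automorphisms of $\mathbb F$ and of $\PP^1$, the two spaces have dimensions $3h-5$ and $2h+7$. So a general hexagonal curve carries infinitely many nets $|M|$. Each net is determined by its irreducible surface of collinear triples in $D^3$. These surfaces are therefore dense, which proves the dominance.

Let $F$ be spanned by three forms as in Lemma \ref{forms}(ii), and let $Y$ be their zero scheme. Locally over $\PP^1$, complete $F$ by a fourth quadric to a system of generators of $\cI_D$. The coefficients of this quadric in the two linear syzygies are independent on every fibre. They define a $\PP^1$-subbundle $\Sigma\subset\PP^1\times\PP^3$ with $\cI_\Sigma\cdot\cI_D\subset\cI_Y$.

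If $\Sigma\subset Y$, the fourth quadric would cut points of $D$ on every line $\Sigma_t$, and $D$ would lie in $\Sigma$. This is absurd, so $Y$ is a curve. It links $D$ to a Cohen--Macaulay curve $D'\subset\Sigma$, which is a divisor on $\Sigma$. If we fix the splitting type of $\Sigma$ and the class of $D'$, the pairs $(\Sigma,D')$ form a rational family.

We have $\omega_Y=\cO_Y(4,2)$. The Koszul complex of $Y$ and \eqref{link} give
\[
\Hb^0(\cI_{D'}(4,1))\cong\Hb^0(D,M),\qquad\Hb^0(\cI_{D'}(2,2))/F\cong\Hb^0(K_D-2A).
\]
They also show that $\Hb^1(\cI_{D'}(4,1))$ and $\Hb^1(\cI_{D'}(2,2))$ vanish, because the forms of bidegrees $(0,1)$ and $(2,0)$ cut complete series on $D$. Here we use \eqref{sections}, and the equality $\hsm^0(2A)=3$ for a general hexagonal curve of genus at least $10$ \cite{Ballico}. Finally $\hsm^0(K_D-2A)=h-10\ge3$, so the general triple $T$ imposes independent conditions on $\Hb^0(\cI_{D'}(2,2))$.

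We can now reverse the construction. Choose $D'$ in its rational family, and a divisor of bidegree $(4,1)$ containing it. Choose three points $T$ on this divisor, which is birationally a $\PP^2$-bundle over $\PP^1$. Then link $D'$ by three forms of bidegree $(2,2)$ through $D'\cup T$. By the previous paragraph, this is a rational family containing the general $(D,T)$.

On nearby members, Riemann--Roch and semicontinuity give $\hsm^0(K_D-L)=3$ and $\hsm^0(K_D-L-A)\ge1$. So these members again come from $\mathcal V_h$. The divisor of bidegree $(4,1)$ gives a member of $|M|$ through $T$. Hence the family maps dominantly to $\mathcal T_h$.
\end{proof}

\subsection{A unirational parametrization}

\begin{lemma}
\label{threeforms}
Three general forms in the space $\Lambda$ of Lemma \ref{forms}{\rm(iii)} cut out a surface in $\PP^1\times\PP^4$.
\end{lemma}
\begin{proof}
It suffices to show that the base locus of $\Lambda$ has dimension at most $2$. By Lemma \ref{forms}(i), $\Lambda$ restricts to a $4$-dimensional space $\Lambda_t$ of quadrics on every fibre. If these had a common factor, a hyperplane would contain a subscheme of $\Gamma_t$ of length $6$, against $(*)$.

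It remains to exclude that the base locus of $\Lambda_t$ contains an irreducible surface $\Pi$ for general $t$. A non-degenerate surface in $\PP^4$ lies on at most three quadrics. If $\Pi$ spans a hyperplane, then three independent quadrics of $\Lambda_t$ contain this hyperplane. Then $\Gamma_t$ lies in the union of a hyperplane and a line, against $(*)$.

So $\Pi$ is a plane. It does not contain $o$, which is an isolated base point by the normal form of the $q_i$. It contains no chord, since by monodromy all chords would then lie in the base locus. Hence six points of $\Gamma_t$ lie off $\Pi$. Let $y$ be one of them. By $(*)$, some hyperplane through $\Pi$ and a second point misses $y$, and so does the hyperplane through the remaining four. Thus the six points impose independent conditions on the nine quadrics through $\Pi$. This gives $\dim\Lambda_t\le3$, a contradiction.
\end{proof}

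\begin{theorem}
\label{thm167}
The spaces $\cH_{15,7}$ and $\cH_{16,7}$ are unirational.
\end{theorem}
\begin{proof}
Let $h=13$ or $14$. Over $\mathcal T_h$, choose $\Lambda$ and a general $3$-dimensional subspace of it. By Lemma \ref{threeforms}, this subspace cuts out a complete intersection surface
\[
S=\{q_1/a_1=q_2/a_2=q_3/a_3=q_4/a_4\},\qquad(a_1:\dots:a_4)\in\PP^3\text{ general}.
\]
We have $\omega_S=\cO_S(1,1)$ and $\Hb^1(\cO_S)=0$. By the normal form of the $q_i$, the surface $S$ is smooth along $\ell$.

The bundle $\omega_\Gamma\otimes\omega_S^{-1}=M-A$ has a section, given by the exceptional curve of $\mathbb F$, which vanishes nowhere on $\ell$. Lift it to $\tau\in\Hb^0(\cG)$ by \eqref{moving}. The curves $\Gamma_{1-c\tau}$ form a family of covers of degree $7$, which is rational by Proposition \ref{hexagonal}. Near $\ell$, the function $\varepsilon=1/\tau$ is regular with divisor $\Gamma$, and these curves are given by $\varepsilon=c$.

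We compute their normal direction. Let $w$ be the common value of the $q_i/a_i$, a section of $\cO_S(1,2)$. Near $\ell$, its zero scheme is the base scheme of $\Lambda$. This consists of $\ell$ and four transversal branches at $t_1,\dots,t_4$, of which the first three belong to $D$. So $w/\varepsilon$ restricts on $\ell$ to $\kappa(t-t_4)$ with $\kappa\ne0$.

Near $x_i$, the deformed curve has the equations
\[
q_j=c\,a_j\,w/\varepsilon,\qquad j=1,\dots,4 .
\]
At $x_i$ the form $q_i$ is singular, and the other three have independent differentials. So the smoothing parameter of this node is, to first order, $c\,\kappa\,a_i(t_i-t_4)$, in a trivialization which depends only on the $q_j$. The normal direction is therefore
\[
\bigl(a_1(t_1-t_4):a_2(t_2-t_4):a_3(t_3-t_4)\bigr).
\]
This is a general point of $\PP^2$, and Lemma \ref{criterion} concludes the proof.
\end{proof}

\end{document}
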